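\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\lin{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Deformed Products of Surfaces\\ and $4$-Polytopes of Fatness $17-\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct convex $4$-polytopes of fatness larger than $17-\eps$ and
complexity larger than $32-\eps$. The best previous values, $9-\eps$ and
$16-\eps$, come from the projected deformed products of polygons of Ziegler
and of Sanyal \& Ziegler.

Our polytopes consist mostly of parallel layers over a polyhedral surface. We
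describe such surfaces by self-dual linear data and extend the deformed
product to them. Products can then be alternated with duality, which makes all
but a small part of the vertices and polygons have large degree.
\end{abstract}

\section{Introduction}

A $4$-polytope is \emph{fat} if it has many edges and $2$-faces compared with
its vertices and facets. This is measured by its \emph{fatness} and its
\emph{complexity} \cite{EKZ,Z02},
\[
  \Phi(P)=\frac{f_1+f_2-20}{f_0+f_3-10},\qquad
  C(P)=\frac{f_{03}-20}{f_0+f_3-10},
\]
where $f_{03}$ counts vertex--facet incidences. Eppstein, Kuperberg \& Ziegler
\cite{EKZ} asked whether fatness is bounded. They reached $5.048$, and
Paffenholz \cite{Paf} reached $6-\eps$. Ziegler \cite{Z04} obtained fatness
$9-\eps$ and complexity $16-\eps$ by projecting products of even polygons.
Sanyal \& Ziegler \cite{SZ} constructed and analyzed these polytopes through a
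generalization of the deformed products of Amenta \& Ziegler \cite{AZ}. Later
work extended the projection method to other simple factors \cite{MPP} and
found topological limits to it \cite{MPP,RS}, but gave no fatter polytopes.
Cellular $3$-spheres can be arbitrarily fat \cite{EKZ}, and Hinman \cite{Hin}
recently showed this for spheres that are shellable and dual shellable. He
lists $9-\eps$ as the record for polytopes.

Here we raise the record to fatness $17-\eps$ and complexity $32-\eps$
(Theorem~\ref{thm:main}). We do not decide whether fatness is bounded.

We work with surfaces rather than with whole polytopes. A stack of many layers
of prisms over a closed surface with $V$ vertices, $E$ edges and $F$ polygons
has fatness close to $1+2E/(V+F)$. This is the idea behind the fat spheres of
\cite{EKZ}. The polytopes of \cite{Z04,SZ} can be read in the same way, with
$E/(V+F)$ tending to $4$. A \emph{configuration} records the linear data needed
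to build such a stack convexly (Layering Lemma~\ref{lem:layer}). The rest of
the convex hull need not be known, and the surface may have a short boundary.
The data are self-dual. The use of polarity of $4$-polytopes to dualize a
surface is due to R\"orig \& Ziegler \cite{RZ}.

The Product Lemma~\ref{lem:product} is modeled on the polar form of the
deformed product of \cite{SZ}, but its factors are configurations, which need
not come from simple polytopes. It merges small polygons at the boundary of a
surface into large ones. After merging, we add new boundary vertices that all
survive a projection to the plane. This is exactly what is needed to dualize
and merge again.

The new vertices have to satisfy one equation for each new boundary edge. We
solve these equations by giving certain vertices a very close \emph{twin}
(Lemma~\ref{lem:twin}). The additional boundary is closed up after dualizing,
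by one vertex of degree four for every four twins
(Proposition~\ref{prop:close}). A full round leaves the relative size of the
boundary unchanged and adds eight edges for each such vertex. Thus $E/(V+F)$
tends to $8$.

\section{Basics}

We use homogeneous coordinates $x=(x_0,\dots,x_4)$ with respect to the basis
$e_0,\dots,e_4$ of $\R^5$, and identify $\R^4$ with $\{x_0=1\}$. A \emph{form}
is a linear form on $\R^5$. It is \emph{vertical} if it vanishes on $e_4$.

\subsection{Surfaces in coordinates}

\begin{dfn}[Configuration]
A \emph{point} is a vector $v$ with $v_0=1$, together with a vector $\dot v$
with $\dot v_0=0$. A \emph{plane} is a form $f$ with $f(e_4)=1$, together with
a vertical form $\dot f$. We call $\dot v$ and $\dot f$ \emph{frames}. A
\emph{configuration} consists of finitely many points and planes such that
\begin{compactenum}[(i)]
\item for every point $v$ and plane $f$, either $f(v)>0$ or
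\begin{equation}\label{eq:inc}
  f(v)=f(\dot v)=\dot f(v)=0,\qquad \dot f(\dot v)=1,
\end{equation}
in which case they are \emph{incident} and we write $v\in f$;
\item two points have at most two common planes, and two planes have at most
two common points.
\end{compactenum}
We write $N$ for the total number of points and planes, $I$ for the number of
incidences, $E$ for the number of $4$-cycles in the incidence graph, and
$D=I-2E$.
\end{dfn}

Geometrically, $f$ is the $2$-plane $\{f=\dot f=0\}$ in $\R^4$, lying in the
supporting hyperplane $\{f=0\}$. If the points $v\in f$ move to $v+s\dot v$,
they stay in that hyperplane and lie in the parallel $2$-plane $\dot f=s$. The
numbers $E$ and $D$ will count interior and boundary edges.

An affine map of $\R^4$ close to the identity takes configurations to
configurations. We tacitly restore the normalization by scaling $f$ and adding
a multiple of $f$ to $\dot f$.

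If $v,w\in f$, then $\dot v-\dot w$ is parallel to the $2$-plane $f$. So if $b$
lies in this $2$-plane but not on the line $vw$, there is a unique $\dot b$ with
\begin{equation}\label{eq:frame}
  \dot b-\dot v\in\R(b-v),\qquad \dot b-\dot w\in\R(b-w),
\end{equation}
and $(b,\dot b)$ satisfies \eqref{eq:inc} with $f$.

\subsection{Duality and shadows}

The \emph{dual} configuration is obtained by replacing each vector $v$ by the
form $x\mapsto\sum_i v_ix_{4-i}$, and each form $f$ by the vector
$(f(e_4),\dots,f(e_0))$. This exchanges points and planes and preserves all
pairings.

The \emph{shadow} of $x$ is $\pi(x)=(x_0,x_1,x_2)$. In the shadow plane
$\{x_0=1\}\subset\R^3$, the words left and right refer to $x_1$, while above and
below refer to $x_2$. We also write $e_2$ for $\pi(e_2)$. A \emph{line form} is
a form $x_2-\alpha x_1-\beta x_0$. Affine maps of the shadow plane are extended
linearly to $\R^3$.

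A plane $f$ is \emph{transversal} if $\dot f(e_3)\ne0$. Then for each
$y\in\R^3$ there is a unique vector $f[y]$ with shadow $y$ on which $f$ and
$\dot f$ vanish. We say that $f$ \emph{sees} $y$ if all other planes of the
configuration are positive on $f[y]$. The vectors seen by $f$ form an open cone.

The \emph{speed} of a point $v$ is $\dot v_1$. If it is nonzero, there is a
unique line form $\ell_v$ that vanishes on $v$ and $\dot v$, the \emph{tangent}
at $v$. Under duality, $\ell_v$ corresponds to $f[e_2]$.

\subsection{From configurations to polytopes}

\begin{lem}[Layering Lemma]\label{lem:layer}
If a configuration satisfies $E>\rho\,(N+7D)$ for some $\rho\ge1$, then there is
a $4$-polytope $P$ with $\Phi(P)>2\rho+1$ and $C(P)>4\rho$.
\end{lem}

\begin{proof}
Deleting a point or plane of degree at most $2$ destroys at most one $4$-cycle
and does not increase $D$. So it preserves the hypothesis, and we may assume
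that all degrees are at least $3$. The sum of the planes through $v$ then
vanishes on no other point. Hence the points on a plane $f$ are the vertices of
a convex polygon. The $4$-cycles correspond to the sides shared by two
polygons, and $D$ is the number of the remaining, \emph{free} sides.

For a side $vw$ shared by $f$ and $g$, the forms $x_0,f,\dot f,g$ vanish on
$\dot v-\dot w$. Thus
\begin{equation}\label{eq:side}
  \dot v-\dot w\in\R(v-w).
\end{equation}
For each free side $vw$ of $f$, add a point $b\in f$ just outside its midpoint,
framed by \eqref{eq:frame}. All other planes are positive on $b$. Now there are
$2D$ free sides, and \eqref{eq:side} holds for all sides. For a free side $vw$
of $f$, take the vertical form $\zeta$ that vanishes on $v,\dot v,w$ and is
positive on the other points of $f$. For small $\lambda>0$, the form
$f+\lambda\zeta$ vanishes on $v,\dot v,w,\dot w$ and is positive on all other
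points. We call it the \emph{shield} of the side.

The planes and shields through a point $v$ define a cone $K_v$ in the
$3$-dimensional space $\R^5/\lin(v,\dot v)$, with $e_4$ in its interior. If
$w,w'$ are the neighbors of $v$ in the polygon $f$, then $K_v\cap\{f=0\}$ is the
cone spanned by $w$ and $w'$. Hence $K_v$ is pointed. Each such ray $w$ lies on
exactly two of the defining forms, so all these forms define facets. Each
shield through $v$ contains one further extreme ray, and every such ray lies on
two shields and on no plane. For each of these rays choose an \emph{extra
point} of $\R^4$, close to $v$, that represents it.

For small $\tau>0$, let $P_0$ be the convex hull of the extra points and of the
segments $S_v=[v-\tau\dot v,v+\tau\dot v]$. All planes and shields are
nonnegative on $P_0$. The cone of $P_0$ along $S_v$ contains all extreme rays of
$K_v$, so it equals $K_v$. Thus $S_v$ is an edge, and the facets containing it
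are given by the planes and shields through $v$. By \eqref{eq:side}, a plane
gives a prism, and a shield gives the convex hull of a quadrilateral and two
extra points.

Let $P_J$ be the convex hull of $P_0$ and the points
\[
  v+s\dot v-\theta(\tau^2-s^2)e_4,
\]
where $s$ takes $J+1$ equally spaced values from $-\tau$ to $\tau$. All planes
and shields are positive on $e_4$. So for small $\theta>0$, each facet of $P_0$
that contains some $S_v$ is replaced by its regular subdivision for the heights
$s^2-\tau^2$, and the other facets are unchanged; see \cite[Sect.~2.3]{DRS}. On
the prism of $f$ the height is a strictly convex function of $\dot f$, so the
prism is cut into $J$ prisms. In the facet of a shield, a cell with exactly one
extra point is a pyramid over one of $J$ quadrilaterals. The cells with both
extra points surround the segment joining them, so there are at most $2J+2$ of
these. As $J\to\infty$ we get
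\[
  f_0+f_3\le J(N+D+6D)+O(1),\qquad
  f_1-f_0\ge JE-O(1),\qquad f_{03}\ge 2JI\ge4JE .
\]
Euler's relation gives $f_1+f_2=f_0+f_3+2(f_1-f_0)$, and the lemma follows.
\end{proof}

\subsection{Deformed products of configurations}

Let $X$ and $Y$ be configurations, let $M$ and $M'$ be sets of transversal
planes of $X$ and $Y$, and let $A$ be an affine automorphism of the shadow
plane. In this subsection $v,f$ belong to $X$ and $w,g$ belong to $Y$. For
$\delta\neq0$ put
\[
  \Psi_f(x)=\bigl(A\pi(x),\ \dot f(x)/\delta,\ f(x)/\delta^2\bigr)\in\R^5 .
\]
This linear map is invertible if $f$ is transversal.

\begin{lem}[Product Lemma]\label{lem:product}
Assume that every $g\in M'$ sees all $A\pi(v)$, and that every $f\in M$ sees all
$A^{-1}\pi(w)$. For small $\delta$ of either sign there is a configuration
$X\bowtie Y$ with planes $fg$ (for $f\in M$ or $g\in M'$), points $vg$ (for
$g\in M'$) and points $fw$ (for $f\in M$), with the following properties.
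\begin{compactenum}[\rm(i)]
\item The incidences are exactly $vg\in fg$ for $v\in f$, and $fw\in fg$ for
$w\in g$.
\item As $\delta\to0$, we have $fg\to f$, $vg\to v$ and
$fw\to f[A^{-1}\pi(w)]$.
\item The point $vg$ and its frame lie in $\lin(v,\dot v,e_4)$. Modulo these two
vectors, $vg'$ is a positive multiple of $e_4$ for $g'\ne g$. The speed of $vg$
has the sign of $\delta\,\dot v_1/\dot g(e_3)$.
\item If $f$ and $g$ are transversal, then so is $fg$, and $fg[y]\to f[y]$. If
moreover $f$ sees $y$ and $g$ sees $Ay$, then $fg$ sees $y$ for small $\delta$,
uniformly for $y$ in a compact set.
\end{compactenum}
\end{lem}

Thus $X\bowtie Y$ consists of a \emph{layer} $Xg$ for each $g\in M'$ and a
\emph{copy} $fY$ for each $f\in M$, which share the plane $fg$. Every $4$-cycle
lies in a single layer or copy.

\begin{proof}
Define $fg=\delta^2\,g\circ\Psi_f$ with frame $\dot g\circ\Psi_f$, and
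$fw=\Psi_f^{-1}w$ with frame $\Psi_f^{-1}\dot w$. On $\lin(v,\dot v,e_4)$ define
\[
  \Psi_v(av+\delta b\dot v+\delta^2ce_4)=\bigl(A\pi(av+\delta b\dot v),\,b,\,c\bigr).
\]
By \eqref{eq:inc}, this is the restriction of $\Psi_f$ for every $f\ni v$. Let
$vg$ be the vector with $a=1$ on whose image $(g,\dot g)$ has the value $(0,0)$.
Let its frame be the vector with $a=0$ on whose image the value is $(0,1)$. Both
linear systems in $(b,c)$ are nonsingular at $\delta=0$, since
$\dot g(e_3)\ne0$. Hence $\Psi_v(vg)\to g[A\pi(v)]$, and $b\to1/\dot g(e_3)$ for
the frame. This gives (ii). It also gives (iii), since $g(\Psi_v(vg'))>0$ for
$g'\ne g$ by assumption.

If $v\notin f$, then $fg(vg')\to f(v)>0$. If $v\in f$, then
$fg(vg')=\delta^2g(\Psi_v(vg'))$. This is positive for $g\neq g'$, while for
$g=g'$ the equations \eqref{eq:inc} hold by construction. If $f\ne f'$, then
$fg(f'w)\to f(f'[A^{-1}\pi(w)])>0$. The pair $fw,fg$ is related exactly as $w,g$
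is. This proves (i), and condition (ii) of the definition is inherited from the
factors. Finally $fg[y]=\Psi_f^{-1}g[Ay]$, and the same two cases prove (iv).
\end{proof}

The proof applies equally to ``points'' with $v_0=0$, and it preserves the
coordinate $x_0$.

\section{Spoked and Capped Configurations}

We now describe the boundary along which a surface can be extended. On one side
of the duality, it consists of unfinished edges between two polygons.

\begin{dfn}[Spoked configuration]
A \emph{spoked configuration} is a configuration with a set of \emph{marked}
planes, each of which is transversal and sees $e_2$, and a set of spokes. A
\emph{spoke} consists of two marked planes $f,g$ with exactly one common point
$v$, its \emph{base}, and a vector $u$ with $u_0\in\{0,1\}$, its \emph{tip}. The
forms $f,\dot f,g,\dot g$ vanish on $u$, and all other planes are positive on
$u$. The spoke is \emph{finite} if $u_0=1$ and \emph{infinite} otherwise. We
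require:
\begin{compactenum}[(S1)]
\item Each spoke is right or left. \emph{Right} means that $u_1>u_0v_1$ and that
all other points of $f$ and of $g$ lie strictly to the left of $v$;
\emph{left} is symmetric. A plane belongs to at most one right and one left
spoke, and two planes belong to at most one common spoke.
\item For each finite spoke, some line form is negative on its tip and positive
on all points and on the tips of all infinite spokes.
\end{compactenum}
\end{dfn}

Tips do not count as points. However, a tip framed by $\dot v$ satisfies
\eqref{eq:inc} with $f$ and $g$, so it can be carried through the Product Lemma.
We spell out the dual notion, in which the boundary consists of free sides.

\begin{dfn}[Capped configuration]
A \emph{capped configuration} is a configuration with a set of \emph{marked}
points, each with nonzero speed and with a tangent that is positive on all other
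points, and a set of caps. A \emph{cap} consists of two marked points $v,w$ with
exactly one common plane $f$, its \emph{base}, and a form $c$ with
$c(e_4)\in\{0,1\}$. This form vanishes on $v,\dot v,w,\dot w$ and is positive on
all other points. The cap is \emph{finite} if $c(e_4)=1$ and \emph{infinite}
otherwise. We require:
\begin{compactenum}[(C1)]
\item Each cap is right or left. \emph{Right} means that $c(e_3)>c(e_4)f(e_3)$
and that $g(e_3)<f(e_3)$ for all other planes $g$ through $v$ or $w$;
\emph{left} is symmetric. A point belongs to at most one right and one left
cap, and two points belong to at most one common cap.
\item Each finite cap is negative on some vector with shadow $e_2$ on which all
planes and all infinite caps are positive.
\end{compactenum}
\end{dfn}

In both cases the \emph{type} is the vector $(m,p,q,n,E,D)$, taken up to a
positive factor. Here $m$ counts the marked elements, $p$ and $q$ count the
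finite and the infinite spokes or caps, and $n=N-m$. Duality preserves the type,
and $p+q\le m$ by (S1) or (C1).

\begin{exa}\label{exa:start}
Take the single plane $f=x_4$, $\dot f=x_3$, and for $0\le i\le p$ the marked
point $(1,i,i^2,0,0)$ with frame $(0,(-1)^i,(-1)^i2i,1,0)$. The forms
\[
  c_i=x_4+(-1)^ix_3+x_2-(2i+1)x_1+i(i+1)x_0\qquad(0\le i<p)
\]
are finite caps on consecutive points, alternately right and left. The vector
$e_2-3(-1)^ie_3+e_4$ verifies (C2). The type is $(p+1,p,0,1,0,p+1)$.
\end{exa}

\subsection{Closing infinite spokes}

\begin{prop}\label{prop:close}
Given a spoked configuration of type $(m,p,q,n,E,D)$ and $\eps>0$, there is a
spoked configuration of type
\[
  (m-r,\ p,\ 0,\ n+\tfrac r4,\ E+r,\ D-r)\qquad\text{with } q-\eps\le r\le q .
\]
\end{prop}

\begin{proof}
Suppose that $X$ has $r>0$ right infinite spokes. We construct a spoked
configuration of type $(m-r,p,q-r,n+\frac r4,E+r,D-r)$. After a reflection
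$x_1\mapsto-x_1$ we may assume $r\ge q/2$. So it suffices to repeat this step
and finally to forget the remaining infinite spokes.

Let $M=M'$ consist of the $2r$ planes of the right infinite spokes, and let
\[
  A(x_0,x_1,x_2)=(x_0,\ Tx_0-x_1,\ x_2-2Tx_1+T^2x_0).
\]
This is an involution that fixes $e_2$. Let $x$ be a point, the tip of a finite
spoke, or the tip of a left infinite spoke. As $T\to\infty$, the ray through
$A\pi(x)$ tends to the ray through $e_2$. So for large $T$, all marked planes see
$A\pi(x)$, and the line forms from (S2) are positive on it. We form
$X\bowtie X$, carrying these tips along. It has $4r$ layers and copies in total.
We mark $fg$ if both $f$ and $g$ are marked. There are $4r(m-r)$ such planes, and
they see $e_2$ by Lemma~\ref{lem:product}(iv).

Take an ordered pair of right infinite spokes, possibly equal. Let the first
have planes $f,f'$, base $v$ and tip $u$, and let the second have planes $g,g'$,
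base $w$ and tip $z$. For large $T$, the half-lines $\pi(v+\R_{>0}u)$ and
$A\pi(w+\R_{>0}z)$ cross transversally, at $x_1=T/2+O(1)$. The maps $\Psi_f$ and
$\Psi_{f'}$ agree on $\lin(v,u,\dot v,e_4)$. We define a new point $k$, a
\emph{corner}, by
\begin{align*}
  k&=v+au+\delta b\dot v+\delta^2ce_4, & \Psi_f(k)&=w+dz,\\
  \dot k&=a'u+\delta b'\dot v+\delta^2c'e_4, & \Psi_f(\dot k)&=\dot w+d'z .
\end{align*}
Here $\Psi_f(k)=(A\pi(v+au+\delta b\dot v),b,c)$. So each line is a system of four
equations in four unknowns that is nonsingular at $\delta=0$, and $a,d$ have
positive limits. The corner is incident with $fg,f'g,fg',f'g'$. Any other plane
$f''g''$ is positive on it: if $f''\notin\{f,f'\}$, the value tends to
$f''(v+au)>0$, and otherwise it is $\delta^2g''(w+dz)>0$.

We add all $r^2$ corners. No plane contains two of them. Among the four planes at
a corner, four pairs had exactly one common point before, and the other two pairs
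had none. So we still have a configuration, and each corner adds four incidences
and four $4$-cycles. The other spokes of $X$ reappear in every layer, and with
left and right exchanged in every copy. This gives the stated type.

It remains to check the axioms. Consider a spoke of a layer $Xg$, and one of its
planes $fg$. This plane has points outside the layer only if $f\in M$. In that
case the spoke is left, and the additional points lie far to the right. The two
planes of the spoke do not share a corner, by the last clause of (S1). Copies are
symmetric, so (S1) holds. If a line form $\ell$ verifies (S2) for a spoke of $X$,
then $\ell$ does so in the layers and $\ell\circ A$ does so in the copies. On the
corners this follows from $\ell(v+au)>0$ and $\ell(w+dz)>0$, and elsewhere from
the choice of $T$.
\end{proof}

\subsection{Twins}

Two marked points $v,w\in f$ carry a cap only if \eqref{eq:side} holds, and in
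general it does not. We join them through a third point instead. Call a marked
point $v\in f$ \emph{open to the right in $f$} if it lies on exactly one further
plane $f'$, the planes $f$ and $f'$ have a second common point strictly to the
left of $v$, and $v$ belongs to no cap with base $f$. Being \emph{open to the
left} is symmetric.

\begin{lem}[Twin Lemma]\label{lem:twin}
In a capped configuration, let $v$ and $w$ be marked points of a transversal
plane $f$ that are open towards each other. Assume that
\begin{compactenum}[\rm(i)]
\item no other point of $f$ lies in the closed strip between $x_1=v_1$ and
$x_1=w_1$;
\item the speeds of $v$ and $w$ have the same sign;
\item the vertical form $\zeta_0$ that vanishes on $w,\dot w,v$ has opposite signs
on two vectors $z^\pm$ with shadow $e_2$, on which $f$ vanishes and all other
planes and all infinite caps are positive.
\end{compactenum}
Then one can add a marked point $b$ that lies on $f$ only, an infinite cap $c$ on
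$v,b$, and a finite cap $f+\lambda\zeta$ on $b,w$, so that the configuration
remains capped.

Choose the sign of $\zeta_0$ so that on the plane $f$ it is positive above the
line $vw$. Then $b,\ell_b,c,\zeta$ can be taken arbitrarily close to
$v,\ell_v,\ell_v,\zeta_0$, and $\lambda>0$ can be taken arbitrarily small.
\end{lem}

\begin{proof}
After an affine change of the shadow plane that fixes $e_2$, we have
\[
  \pi(v)=(1,0,0),\quad \pi(\dot v)=(0,\alpha,0),\quad
  \pi(w)=(1,t,h),\quad \pi(\dot w)=(0,\beta,\beta\mu),
\]
with $t>0$ and $\alpha\beta>0$. From $\ell_v(w)>0$ and $\ell_w(v)>0$ we get
$0<h<\mu t$. For small $\sigma>0$ put $b=f[(1,\sigma,\sigma^2)]$, framed by
\eqref{eq:frame}. Let $f'$ be the other plane through $v$, and let $o$ be its
second common point with $f$.

{\bf Tangents.} We have $\pi(\dot b)=(0,\gamma,\sigma(\gamma-\alpha))$, where
$\gamma\to\beta(1-\mu t/h)$ as $\sigma\to0$. So $\alpha\gamma<0$, and
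\[
  \ell_v(b)=\sigma^2>0,\qquad \ell_b(v)=-\sigma^2\alpha/\gamma>0 .
\]
Since $b\to v$ and $\ell_b\to\ell_v$, all tangents are positive on all other
points.

{\bf Old planes and caps.} Only those that vanish on $v$ could fail to be positive
on $b$. Put $a=f[(0,1,0)]$, so that $b=v+\sigma a+O(\sigma^2)$. On the plane $f$,
the form $f'$ is a linear combination of $x_1$ and $x_2$. It vanishes on $o$, where
$o_1<0<o_2$, and it is positive on $w$. Hence $f'(a)>0$. Now $a-\dot v/\alpha$ has
shadow $0$ and is annihilated by $f$, so it equals $\nu(e_3-f(e_3)e_4)$ for some
$\nu$. Any form $\xi$ that vanishes on $\dot v$ therefore satisfies
\[
  \xi(a)=\nu\bigl(\xi(e_3)-\xi(e_4)f(e_3)\bigr).
\]
A cap $\xi$ through $v$ has base $f'$. By (C1), the bracket has the same sign for
$\xi$ as for $f'$. So both are positive on $b$.

{\bf New caps.} Let $c$ be the vertical form that vanishes on $v,\dot v,b$, and
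hence on $\dot b$. The vectors $v,\dot v,a,e_4$ are independent and annihilated by
$\ell_v$, so $c\to\ell_v$ after scaling. Thus $c$ is positive on all other points,
on $z^\pm$, and on the vectors used in (C2).

Let $\zeta\to\zeta_0$ be the vertical form that vanishes on $w,\dot w,b$, and hence
on $\dot b$. It is positive on $v$, since $b$ lies below the line $vw$. The
remaining points of $f$ lie outside the strip and above both tangents, so they lie
above the line $vw$, and $\zeta$ is positive on them. For small $\lambda>0$, the form
$f+\lambda\zeta$ is then positive on all points except $b$ and $w$. It is negative
on one of $z^\pm$. Adding a small positive multiple of $e_4$ to that vector gives
(C2).

{\bf Left and right.} Let $x$ be a marked point, and let $\xi,\xi'$ be vertical
forms that vanish on $x,\dot x$. Suppose there are points $r,r'$ other than $x$ with
$\xi(r)=\xi'(r')=0$ and $\xi(r'),\xi'(r)>0$. Then $\ell_x$ is a combination of $\xi$
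and $\xi'$ with positive coefficients. Neither form is a multiple of $\ell_x$, and
$\ell_x(e_3)=0$, so $\xi(e_3)\,\xi'(e_3)<0$. We apply this to $f'-f$ and $c$ at $v$,
to $c$ and $\zeta$ at $b$, and to $f''-f$ and $\zeta$ at $w$, where $f''$ is the other
plane through $w$. It shows that one new cap is right and the other is left. An old
cap at $v$ or $w$ has base $f'$ or $f''$, so it is of the kind opposite to the new cap
there. This proves (C1).
\end{proof}

\section{Fat $4$-Polytopes}

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a convex $4$-polytope $P$ with $\Phi(P)>17-\eps$ and
$C(P)>32-\eps$.
\end{thm}

The missing step turns spokes into caps and merges the marked planes, so that
their number becomes negligible.

\begin{prop}\label{prop:merge}
Given a spoked configuration $Z$ of type $(m,p,0,n,E,D)$ with $p>0$, and an
integer $d\ge1$, there is a capped configuration of type
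\[
  (p+s,\ s,\ s,\ n+\tfrac md,\ E+p,\ D+s)
  \qquad\text{with } 2p-m-\tfrac{2m}d\le s\le p .
\]
\end{prop}

\subsection{Merging the marked planes}

We prove Proposition~\ref{prop:merge}; here $m,p,n,E,D$ are the actual counts in
$Z$. Copies of $Z$ are placed far apart along a parabola, and the gaps between them
are closed by twins. The sign condition of the Twin Lemma may fail in half of the
gaps. Those gaps receive further copies, so we organize the construction by a
binary tree.

\paragraph{Ends of spokes.}
The conditions on $Z$ are open. After a generic affine map close to the identity,
$\pi(v),\pi(\dot v),\pi(u)$ are independent for every spoke with base $v$ and tip
$u$. By (S2), there is a smooth strictly convex function $\kappa$ whose graph passes
strictly below all points and strictly above all tips in the shadow plane. (Smooth
the upper envelope of the separating lines.) The shadow of $[v,u]$ crosses the graph
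once, and transversally. We call the corresponding point of $[v,u]$ the \emph{end} of
the spoke, and frame it by the vector in $\dot v+\R(u-v)$ whose shadow is tangent to
the graph. An end has nonzero speed and is incident with just the two planes of its
spoke. By (S1), the end of a right spoke is the unique rightmost point of both planes,
and symmetrically for a left spoke.

For each marked plane $g$, fix $\theta>0$ so small that all other planes are positive
on
\[
  z_g^\pm=g[e_2]\pm\theta\,(e_3-g(e_3)e_4).
\]
Let $R$ be a compact convex set whose interior contains the shadows of all points and
tips, and put
\[
  A_j(x_0,x_1,x_2)=(x_0,\ x_1-jTx_0,\ x_2-2jTx_1+j^2T^2x_0),\qquad R_j=A_j^{-1}R .
\]
As $T\to\infty$, the rays through $A_jR_i=A_{j-i}R$ tend to the ray through $e_2$,
uniformly over integers $i\ne j$. Fix $T$ so large that the $R_j$ have disjoint
$x_1$-ranges, and that for all $y\in A_jR_i$ with $i\ne j$:
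\begin{compactenum}[(T1)]
\item every marked plane sees $y$;
\item the tangent at every end is positive on $y$;
\item for every end $w\in g$, the vertical form that vanishes on $w,\dot w,g[y]$ has
opposite signs on $z_g^+$ and $z_g^-$.
\end{compactenum}
This is possible because the three conditions are open and hold for $y=e_2$. For (T3),
note that the form then vanishes on $g[e_2]$. So it is not a multiple of $\ell_w$, and
therefore it is nonzero on $e_3$.

\paragraph{The invariant.}
View $\{1,\dots,2^d-1\}$ as a complete binary search tree, and let $I_j$ be the
interval formed by $j$ and its descendants. We process the nodes one at a time, parents
before children. We maintain a capped configuration $Y$, a set of transversal planes
called \emph{active}, and a set of \emph{slots} $(f,j)$. In a slot, $f$ is active and
$j$ is an unprocessed node all of whose ancestors are processed. A slot may have a
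\emph{left border} and a \emph{right border}. We require:
\begin{compactenum}[(a)]
\item Every point has its shadow in the interior of $R_i$ for a processed node $i$. If
the point is marked, its tangent is positive on the sets $R_{i'}$ of all other nodes.
\item Every active plane $f$ sees $e_2$, and all infinite caps are positive on
$f[e_2]$.
\item If $(f,j)$ is a slot and $y\in R_i$ with $i\in I_j$, then all other planes and all
caps are positive on $f[y]$.
\item A left border of $(f,j)$ is open to the right in $f$, and it is the unique
rightmost point of $f$ over $R_{\min I_j-1}$. The symmetric statement holds for a right
border.
\end{compactenum}
Initially $Y$ has no points and a single plane $f=x_4$, $\dot f=x_3$. This plane is
active and has one slot, at the root, without borders. A node $j$ is processed in three
steps.

\paragraph{Step 1: Product.}
Let $M$ be the set of planes with a slot at $j$, and let $M'$ be the set of marked
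planes of $Z$. We form $Y\bowtie Z$ with $A=A_j$. The tips of $Z$ are carried along as
points, and the finite caps of $Y$ as planes, framed like their bases. The hypotheses of
the Product Lemma hold by (a), (c) and (T1).

For $g\in M'$, the plane $fg$ is active if $f$ is, and the point $vg$ is marked if $v$
is. Finite caps, and the slots at other nodes with their borders, pass to every layer.
An infinite cap is used unchanged in every layer. Each slot $(f,j)$ yields two
\emph{gaps} in each plane $fg$ with $g\in M'$, one on either side of $R_j$.

Conditions (C1) and (C2) persist by Lemma~\ref{lem:product}(ii). Conditions (b) and (c)
persist by part (iv) of that lemma and (T1), and (c) also holds for the new gaps. For (b)
we apply part (iv) without the finite caps.

One property is lost. By part (iii), the tangent at $vg$ is $\ell_v$, so it vanishes on
all the points $vg'$. In the same way, an infinite cap vanishes on all layers of its two
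points. On all remaining points and tips, these forms are positive.

\paragraph{Step 2: Perturbation.}
By (b), there is a vector $z$ with $z_0=0$ on which all tangents and all infinite caps
are positive. We apply an affine map $\Theta$ of $\R^4$ such that $\Theta e_4-e_4$ lies
in a narrow open cone around $z$. It is chosen after $\delta$, and so close to the
identity that all strict inequalities persist. In each layer, we replace each infinite
cap by the nearby vertical form that vanishes on its two moved points and their frames.
This is possible because these four vectors span a $3$-dimensional space that does not
contain $e_4$.

Any new tangent or infinite cap $\xi$ is vertical and close to the old one, so
\[
  \xi(\Theta e_4)=\xi(\Theta e_4-e_4)>0 .
\]
By Lemma~\ref{lem:product}(iii), it is now positive on the other layers of its points.
Thus the configuration is capped again.

The spokes of the copies $fZ$ span pairwise different lines in $\R^4$. Indeed, for any
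two of them, one plane of the first is positive on the tip of the second. The admissible
maps $\Theta$ form an open set, so we may assume that the shadows of these lines are
different as well. After we add a small generic constant to $\kappa$, they cross the
curve $A_j^{-1}(\operatorname{graph}\kappa)$ in distinct points. We add the resulting ends
as marked points and forget the tips.

The tangents at these ends are positive on all other points over $R_j$ by strict
convexity, and on all other $R_i$ by (T2). The caps and the old tangents are positive on
the ends, since they are positive on bases and tips. So the configuration is capped, and
(a)--(c) hold.

The left gap of $fg$ inherits the left border of $(f,j)$, taken in the layer $g$. Its
right border is the end of the left spoke of $g$ in the copy $fZ$. Either border may be
missing. The right gap is treated symmetrically. These borders satisfy (d), with the
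parts of $I_j$ to the left and to the right of $j$ as intervals.

\paragraph{Step 3: Twins.}
Call a gap \emph{full} if it has both borders, and \emph{bad} if in addition their speeds
have opposite signs. Replacing $\delta$ by $-\delta$ reverses the sign of the speed of
every $vg$, and keeps that of every new end. We choose the sign of $\delta$ so that at
most half of the new gaps are bad. We select exactly half of the new gaps, including all
bad ones. They become slots at the corresponding children of $j$, or are forgotten if $j$
is a leaf. The other gaps are called \emph{closed}.

To each full closed gap in turn we apply the Twin Lemma, in the plane $fg$. The inherited
border plays the role of $v$, and the new end that of $w$. Hypothesis (i) follows from (d),
and (ii) holds because the gap is not bad. For (iii), consider the vectors
$\Psi_f^{-1}z_g^\pm$ before the perturbation. They have shadow $e_2$, the plane $fg$
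vanishes on them, and the planes $fg'$ with $g'\ne g$ are positive on them. They tend to
$f[e_2]$ as $\delta\to0$, so the remaining planes and the infinite caps are positive on them
by (b). The sign change is (T3), transported by $\Psi_f$. After the perturbation, nearby
vectors have the same properties.

The new tangent and the new infinite cap are close to $\ell_v$. Hence they respect (a)--(c),
as well as hypothesis (iii) for the remaining gaps. The new finite cap respects (c) for slots
in other planes because $\lambda$ is small. For a slot in the same plane, the sets $R_i$ lie
outside the strip between $v$ and $w$, and above both tangents. They therefore lie above the
line $vw$, where $\zeta_0>0$. Condition (d) is not affected. This completes the processing of
$j$.

\paragraph{The count.}
The final configuration consists of combinatorial copies of $Z$ that share only active
planes, together with ends and twins. Define the \emph{weight} of a node as the number of its
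slots divided by the number of active planes. Processing another node multiplies both numbers
by $m$. The root has weight $1$, and the weights of two siblings add up to that of their
parent. So the weights of all nodes add up to $d$.

Suppose there are $c$ copies of $Z$ and $a$ active planes. Processing $j$ turns these numbers
into $mc+|M|$ and $ma$, so it increases $mc/a$ by the weight of $j$. At the end there are thus
$m/d$ active planes per copy.

Per copy there are also $p$ ends, each adding two incidences and one $4$-cycle. Let $s$ be the
number of twins per copy. Each twin adds one incidence, one finite cap and one infinite cap.
This gives the stated type, and $s\le p$ follows from (C1).

There are $m$ closed gaps per copy. A missing border is passed on to exactly one gap in each
layer. It originates either from a missing left or right spoke of a marked plane of $Z$, or
from the initial slot. The first source contributes $2m-2p$ per copy, and the second contributes
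two per active plane. Hence $s\ge m-(2m-2p)-2m/d$. This proves
Proposition~\ref{prop:merge}. \qed

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for every $k\ge0$, the vector
\[
  t_k=(1,\ 1,\ 0,\ \tfrac k4,\ 2k,\ 1)
\]
is a limit of types of spoked configurations without infinite spokes. For $k=0$, dualize
Example~\ref{exa:start} and let $p\to\infty$. Now take such a configuration with type close to
$t_k$. Proposition~\ref{prop:merge} with large $d$ gives a capped configuration with type close
to
\[
  (2,\ 1,\ 1,\ \tfrac k4,\ 2k+1,\ 2).
\]
Its dual is spoked, and Proposition~\ref{prop:close} turns it into a configuration without
infinite spokes whose type is close to $t_{k+1}$. This proves the claim.

For the type $t_k$ we have
\[
  \frac{E}{N+7D}=\frac{2k}{1+k/4+7}=\frac{8k}{k+32}.
\]
So for every $\rho<8$ there is a configuration with $E>\rho\,(N+7D)$, and the Layering Lemma
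completes the proof.
\end{proof}

In particular, no inequality $f_1+f_2\le c\,(f_0+f_3)$ with $c<17$ holds for all
$4$-polytopes. The only cost that grows with $k$ comes from the corners, one for every four
twins. A round that kept the size of the boundary and needed no corners would give unbounded
fatness. We have not found one.

\end{document}
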